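# Kinetic theory of electron hole merging, splitting and sharing in head-on collisions of ion-acoustic solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vlasov simulations show that the electron holes carried by colliding ion-acoustic (IA) solitons can merge, split and share their trapped electrons. We derive the laws of this process from the two-species Vlasov–Poisson system, for small amplitudes and small mass ratio. There are four results. First, the solitons pass through each other, and the self-consistent electron orbits converge to the orbits in the sum of the two potentials. No stability assumption on the holes is needed. Second, electrons can be exchanged only if the separatrices overlap in velocity. This holds for all symmetric single-humped profiles, and the constant is optimal. Third, far above this threshold, each of two equal Schamel solitons keeps a fraction $1/(2\sqrt2)$ of its trapped electrons, gives the same fraction to its partner, and releases the rest. Fourth, the deeply trapped populations circle each other about $[e\phi_m m_i/(10T_em_e)]^{1/2}$ times, where $\phi_m$ is the amplitude. The survival of the solitons therefore does not limit the number of rotations.

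## I. Introduction

Small IA solitons obey the KdV equation when the electrons follow the Boltzmann law [1]. Schamel [2] showed that trapped electrons add a stronger nonlinearity. These electrons form a hollow, a plateau or a hump in phase space, according to the sign of the trapping parameter $\beta$. We call all three structures holes.

Holes tend to coalesce, whereas solitons survive collisions. Krasovsky *et al.* [3] used an energy balance to distinguish three types of hole collision: bending, merging after several rotations, and merging after one rotation. They also proposed a qualitative merging condition.

Hosseini Jenab and Spanier [4] simulated head-on collisions of IA solitons at $m_i/m_e=100$. Small holes only bent. Large holes rotated once, merged, split and shared their electrons, which then formed a spiral. The authors attributed the absence of multiple rotations to the stability of the solitons, and the spiral to dissipation. Hosseini Jenab and Brodin [5] later observed several rotations at $m_i/m_e=1836$.

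These findings are numerical, and fluid theories of head-on collisions [6] do not follow individual electrons. We know of no derivation of the process from the kinetic equations, and of no formula for the exchanged fraction or the number of rotations. This paper has two aims:

1. to reduce the self-consistent collision rigorously to a problem of single-electron motion;
2. to obtain from that problem the merging condition, the shared fractions and the number of rotations.

The reduction uses the relative entropy method [7], [8] and velocity averaging [9]. The derivation of IA waves in [8] assumes Boltzmann electrons, a law that can be justified by collisions [10]. Here the electrons are collisionless, and a correction to the entropy takes the place of that assumption. The second part uses the theory of separatrix crossing [11]–[14].

## II. Basic Equations and Scaling

Let $\varepsilon\ll1$ measure the amplitude, and put $\mu=m_e/m_i$ and $\theta=T_i/T_e$. The potential is normalized by $T_e/e$ and length by the soliton scale $\varepsilon^{-1/4}\lambda_{De}$. The ion velocity $u$ is normalized by $c_s=\sqrt{T_e/m_i}$, the electron velocity $w$ by $\sqrt{T_e/m_e}$, and the time $\tau$ by $\varepsilon^{-1/4}\lambda_{De}/c_s$. Then

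$$
\begin{aligned}
&\partial_\tau f_i+u\,\partial_xf_i-\phi_x\partial_uf_i=0,\\
&\sqrt\mu\,\partial_\tau f_e+w\,\partial_xf_e+\phi_x\partial_wf_e=0,\\
&\sqrt\varepsilon\,\phi_{xx}=n_e-n_i .
\end{aligned}\tag{1}
$$

The box is periodic, and its length tends to infinity as $\varepsilon\to0$. We consider continuous nonnegative solutions with Gaussian decay in velocity. Their field is Lipschitz in $x$, so the distributions are transported by area-preserving flows.

A *profile* is a smooth, even function $a\ge0$, not identically zero, that is nonincreasing for $x>0$ and decays exponentially together with its derivatives. The main example is Schamel's soliton [2],

$$
a=A\,\mathrm{sech}^4\kappa x,\qquad \kappa^2=\frac{(1-\beta)\sqrt A}{15\sqrt\pi}.
$$

For two profiles with amplitudes $A_j=a_j(0)$, set

$$
W=a_1(x-\tau)+a_2(x+\tau),\qquad \Phi=\varepsilon W,\qquad U=\varepsilon[a_1(x-\tau)-a_2(x+\tau)].
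$$

In the box, the profiles are summed over periods. Note that $\Phi_\tau=-U_x$ and $U_\tau=-\Phi_x$.

Let $M(w)=(2\pi)^{-1/2}e^{-w^2/2}$, and define

$$
F_e=e^\Phi M(w),\qquad F_i=\frac{e^\Phi}{\sqrt\theta}M\Big(\frac{u-U}{\sqrt\theta}\Big),\qquad E=\phi_x-\Phi_x .
$$

With $\eta(f|F)=f\ln(f/F)-f+F$, the distance from the superposed waves is measured by

$$
\mathcal H=\theta\iint\eta(f_i|F_i)+\iint\eta(f_e|F_e)+\frac{\sqrt\varepsilon}2\int E^2 .
$$

The collision is followed on $|\tau|\le T$, with $T$ arbitrary but fixed. We assume, for some constant $K$,

$$
\mu\le K\varepsilon,\qquad \varepsilon^2\le\theta\le K\sqrt\varepsilon,\qquad f_e|_{\tau=-T}\le K,\qquad \mathcal H(-T)\le K\varepsilon^{5/2}.\tag{2}
$$

The natural variables for trapped electrons are

$$
v=w/\sqrt\varepsilon,\qquad t=\tau/c,\qquad c=\sqrt{\mu/\varepsilon}.
$$

An electron obeys $\dot x=v$, $\dot v=\phi_x/\varepsilon$, and the solitons move with velocities $c_1=c$ and $c_2=-c$. The energy in the frame of soliton $j$ is

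$$
h_j=\tfrac12(v-c_j)^2-a_j(x-c_jt).
$$

Hole $j$ is the set $\Gamma_j=\{h_j<0\}$. Its area is $S_j=2\int\sqrt{2a_j}\,dx$.

Condition (2) admits Schamel distributions with any fixed $\beta_1,\beta_2$. Such a distribution equals $Me^{\varepsilon(a_j+g_j)}$, where

$$
g_j=\begin{cases}c_j\big[v-c_j-\mathrm{sgn}(v-c_j)\sqrt{2h_j}\big],&h_j>0,\\ c_j(v-c_j)+(1-\beta_j)h_j,&h_j\le0.\end{cases}
$$

We have $|g_j|\le Ca_j/(\sqrt{a_j}+|v-c_j|)$, so $\iint g_j^2\,dx\,dw\le C\sqrt\varepsilon$. Take

$$
f_e=F_ee^{\varepsilon(g_1+g_2)},\qquad n_i=n_e-\sqrt\varepsilon\,\Phi_{xx},\qquad f_i=n_ie^{-\Phi}F_i .
$$

These data have $E=0$ and $\mathcal H=O(\varepsilon^{5/2})$.

## III. Results and Discussion

### A. Summary of separatrix crossing theory

We shall be led to the system

$$
\dot x=v,\qquad\dot v=W_x(x,ct).\tag{3}
$$

For a closed orbit at frozen $\tau$, let $J$ be the enclosed area, $P=2\pi/\omega$ the period and $\alpha$ the angle variable. We use three known facts about the limit $c\to0$ on bounded intervals of $\tau$.

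**(F1)** While the frozen orbit remains a regular closed curve, $J$ is conserved up to $O(c)$. Second-order averaging gives the energy up to $O(c^2)$ and the angle up to $O(c)$ [15, Ch. 6].

**(F2)** Suppose the frozen system has a figure-eight separatrix with a nondegenerate saddle, and both lobes grow at positive rates. An outer orbit meets the separatrix at the time $\tau_*$ when the total lobe area equals $J$. Except for initial data of area $o(1)$, it enters a lobe at $\tau_*+o(1)$ and stays there [13, Thm. 1].

**(F3)** Suppose also that $W$ is analytic and the two rates are equal. Measure $\alpha$ from an outer bisector of the separatrices at the saddle. The *pseudo-phase* is

$$
\xi=\frac{\alpha_{\rm initial}}{2\pi}+\frac1{2\pi c}\int^{\tau_*}(\omega+c\,\omega_1)\,d\tau+O\big(|c\ln c|^{1/3}\big)\pmod 1 .
$$

The integral follows the second-order averaged solution up to the separatrix, and $c\,\omega_1$ is the mean perturbation of $\dot\alpha$. The lobe met first after $\alpha=0$ captures the orbit if $0<\xi<\frac12$. The other lobe captures it if $\frac12<\xi<1$. Values within $o(1)$ of $0,\frac12,1$ are excepted [14, Sec. 3].

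### B. Reduction of the self-consistent collision

**Theorem 1.** *Assume (2). For small $\varepsilon$ and $|\tau|\le T$,*

$$
\mathcal H(\tau)\le C\varepsilon^{5/2},\qquad \|n_e-1-\varepsilon W\|_{L^2}\le C\varepsilon^{5/4},
$$

*where $C$ depends only on $K$, $T$ and the profiles. If $\varepsilon\to0$ with $c>0$ fixed, the electron orbits of (1) converge to those of (3). The convergence is uniform in time, and in measure on every bounded set of initial points $(x,v)$.*

*Proof.* **Step 1: what $\mathcal H$ controls.** Put $r_s=f_s-F_s$ and $\nu=n_e-e^\Phi$. We use the elementary inequalities

$$
\eta(f|F)\ge\frac{(f-F)^2}{2\max(f,F)},\qquad (f-F)Y\le\eta(f|F)+F(e^Y-1-Y).\tag{4}
$$

Let $I(x)=\int\eta(f_e|F_e)\,dw$. Since $f_e\le K$ at all times, $\int r_e^2\,dw\le CI$. Jensen's inequality gives $I\ge\eta(n_e|e^\Phi)$, so $\nu^2\le CI$ wherever $n_e$ is below a fixed constant.

The bound $f_e\le K$ and (4) with $Y=w^2/4$ give $n_e^3\le C\int w^2f_e\,dw\le C(I+1)$. Thus $\nu^2\le CI$ also for large $n_e$. In $L^2$ norms,

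$$
\|r_e\|+\|\nu\|+\varepsilon^{1/4}\|E\|\le C\sqrt{\mathcal H}.\tag{5}
$$

**Step 2: the entropy balance.** Let $D$ be the $\tau$-derivative along the orbits of a species. Then

$$
\frac d{d\tau}\iint\eta(f|F)=-\iint(f-F)\,D\ln F .
$$

For our Maxwellians,

$$
D\ln F_e=-U_x-\mu^{-1/2}wE,\qquad \theta D\ln F_i=(u-U)E+G,
$$

where $G=(u-U)uU_x+\theta(u\Phi_x-U_x)$.

Introduce the fluxes $j_i=\int uf_i\,du$ and $j_e=\mu^{-1/2}\int wf_e\,dw$. By (1), $\sqrt\varepsilon\,\phi_{x\tau}=j_i-j_e$ up to a function of $\tau$, which drops out because $\int E=0$. The fluxes cancel when the three parts of $\mathcal H'$ are added. Substituting $n_i=e^\Phi+\nu-\sqrt\varepsilon(\Phi_{xx}+E_x)$ gives

$$
\mathcal H'=Q+\int\nu UE+\sqrt\varepsilon\int\Big[\tfrac12U_xE^2+(U_{xx}-U\Phi_{xx})E\Big]-\iint r_iG,
$$

where

$$
Q=\int\big(e^\Phi UE+\nu U_x\big).
$$

Put $y=(u-U)/\sqrt\theta$. Since $\theta\ge\varepsilon^2$, we have $|G|/\theta\le C(|U_x|+|\Phi_x|)(1+y^2)$. Inequality (4) with $Y=-G/\theta$ bounds the last term of $\mathcal H'$ by $\mathcal H+C\theta\varepsilon^2$. Using (5) for the other terms,

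$$
\mathcal H'\le Q+C(\mathcal H+\varepsilon^{5/2}).\tag{6}
$$

**Step 3: the correction.** The term $Q$ measures the failure of the Boltzmann law, and a direct estimate of it is too large. Define

$$
\chi(w)=\frac w{w^2+\varepsilon},\qquad B=\sqrt\mu\iint f_e\chi U=\sqrt\mu\iint r_e\chi U .
$$

Let $m=\int Mw\chi\,dw=\int M\chi'\,dw=1-O(\sqrt\varepsilon)$. The electron equation gives exactly

$$
B'=mQ+(1-m)\int\nu U_x+\iint r_e\Big[\sqrt\mu\,\chi U_\tau-(1-w\chi)U_x+\chi'U(\Phi_x+E)\Big].\tag{7}
$$

The $L^2(dw)$ norms of $\chi$, $1-w\chi$ and $\chi'$ are constant multiples of $\varepsilon^{-1/4}$, $\varepsilon^{1/4}$ and $\varepsilon^{-3/4}$. By (5) and $\mu\le K\varepsilon$,

$$
|B|\le C\varepsilon^{5/4}\sqrt{\mathcal H},\qquad |B'-mQ|\le C\big(\varepsilon^{5/4}\sqrt{\mathcal H}+\mathcal H\big).
$$

For large $C_1$, the quantity $\mathcal H_*=\mathcal H-B/m+C_1\varepsilon^{5/2}$ is therefore comparable to $\mathcal H+\varepsilon^{5/2}$. By (6), $\mathcal H_*'\le C\mathcal H_*$. Gronwall's inequality and (5) prove both estimates.

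**Step 4: the field.** By (5), $\phi_x/\varepsilon$ is bounded in $L^2(dx)$, uniformly in time. Repeat the calculation (7) with $\chi$ replaced by $w/(w^2+1)$ and $U$ by a fixed test function $\zeta(\tau,x)$. Integration in time gives $\iint e^\Phi\zeta E=O(\varepsilon^{5/4})$. Hence $\phi_x/\varepsilon\rightharpoonup W_x$ weakly in $L^2_{\rm loc}(d\tau\,dx)$.

**Step 5: the orbits.** Let $Z_\varepsilon(t)$ and $Z(t)$ be the electron flows of (1) and (3), started at $\tau=-T$ and with $x$ lifted to the line. For a bounded measurable set $\mathcal B$, the indicator $g_\varepsilon$ of $Z_\varepsilon(t)\mathcal B$ satisfies

$$
\partial_tg_\varepsilon+v\,\partial_xg_\varepsilon=-\partial_v(g_\varepsilon\phi_x/\varepsilon).
$$

Both $g_\varepsilon$ and $g_\varepsilon\phi_x/\varepsilon$ are bounded in $L^2_{\rm loc}$. The averaging lemma [9] then bounds $\int g_\varepsilon\psi(v)\,dv$ in $H^{1/4}_{\rm loc}(dt\,dx)$ for each test function $\psi$. These averages converge strongly along a subsequence, so we may pass to the limit in the product with the field.

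The equation also makes $g_\varepsilon$ weakly equicontinuous in time. Every limit thus solves the Liouville equation of (3) with the same initial value. By uniqueness it is the indicator of $Z(t)\mathcal B$. Both flows preserve area, so the symmetric difference of $Z_\varepsilon(t)\mathcal B$ and $Z(t)\mathcal B$ has area $o(1)$. Applied to small squares, this gives $Z_\varepsilon(t)\to Z(t)$ in measure for each $t$.

Finally, let the limiting orbits from $\mathcal B$ stay in the disc of radius $R-1$. Area preservation and Step 4 give

$$
\int_{\mathcal B}\int|\dot Z_\varepsilon|^2\,\mathbf 1_{|Z_\varepsilon|\le R}\,dt\,dx\,dv\le C_{R,c} .
$$

Outside a set of arbitrarily small area, the orbits are therefore uniformly Hölder continuous until they leave the disc of radius $R$. Convergence on a fine grid of times then implies uniform convergence. ∎

Thus the solitons pass through each other without bouncing, whatever happens inside the holes.

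To count the electrons, let $S_{jk}(c,T)$ be the area of the orbits of (3) that lie in $\Gamma_j$ at $\tau=-T$ and in $\Gamma_k$ at $\tau=T$. By (5), the bounded function $f_e$ tends to $(2\pi)^{-1/2}$ in $L^2_{\rm loc}(dx\,dv)$. The number of electrons of (1) that pass from hole $j$ to hole $k$ is therefore

$$
\sqrt{\varepsilon/2\pi}\,\big[S_{jk}(c,T)+o(1)\big].\tag{8}
$$

Fractions of area are thus fractions of electrons, and it remains to study (3).

**Lemma 1.** *The limit $S_{jk}(c)=\lim_{T\to\infty}S_{jk}(c,T)$ exists, uniformly in $c$. It is the area of the orbits on which $h_j$ has a negative limit at $t=-\infty$ and $h_k$ has a negative limit at $t=+\infty$. Moreover $S_{12}=S_{21}$.*

*Proof.* Along (3),

$$
\frac d{dt}\big[h_1-a_2(x+ct)\big]=-2c\,a_2'(x+ct).\tag{9}
$$

Fix $b>0$. While $h_1\le-b/2$, the coordinate $x-ct$ is bounded. By (9), the change of $h_1$ over $\tau\ge T$, or over $\tau\le-T$, is then exponentially small in $T$, uniformly in $c$.

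Hence, for large $T$, an orbit with $h_1\le-b$ at one time of such a half-line stays in $\Gamma_1$ on all of it, and $h_1$ has a negative limit. The same holds for $h_2$. The area of $\{-b<h_j<0\}$ tends to zero with $b$, which proves the first two claims. The symmetry $(t,x,v)\mapsto(-t,-x,v)$ proves the third. ∎

### C. The first type of collision: bending and the merging condition

The half-width of hole $j$ in velocity is $V_j=\sqrt{2A_j}$. For periodic waves, separatrix overlap is only an approximate criterion for transport [16]. For solitary waves it is an exact necessary condition.

**Theorem 2.** *(a) If $2c>V_1+V_2$, then $S_{12}=S_{21}=0$ for all profiles.*

*(b) Let $1/20\le A_1/A_2\le20$. For every $c$ below and sufficiently close to $(V_1+V_2)/2$, there are profiles with these amplitudes for which $S_{12}>0$.*

*Proof.* (a) Consider an orbit that passes from hole 1 to hole 2, and put $p=c-v$. The coordinate $x-ct$ is bounded in the past, and $x+ct$ is bounded in the future. For each small $\delta>0$ there is therefore a time interval on which $p$ goes from $\delta$ to $2c-\delta$ and stays between these values.

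On this interval $x-ct$ and $x+ct$ are monotone. Hence $\bar a_1(t)=a_1(x-ct)$ rises by at most $A_1$ in total, and $\bar a_2(t)=a_2(x+ct)$ falls by at most $A_2$. The equation of motion reads

$$
\dot p=\frac{\dot{\bar a}_1}{p}-\frac{\dot{\bar a}_2}{2c-p}.
$$

Set $p_j=2cV_j/(V_1+V_2)$ and $k(p)=\min\{p/p_1,\,(2c-p)/p_2\}$. Then

$$
k(p)\,\dot p\le\frac{\max(\dot{\bar a}_1,0)}{p_1}+\frac{\max(-\dot{\bar a}_2,0)}{p_2}.
$$

Integrate, use $\int_0^{2c}k\,dp=c$, and let $\delta\to0$:

$$
c\le\frac{A_1}{p_1}+\frac{A_2}{p_2}=\frac{(V_1+V_2)^2}{4c}.
$$

This contradicts $2c>V_1+V_2$.

(b) Begin with square wells on $|x\mp ct|<1$. Their right walls cross at $t=0$. Write $2c=p+q$ with $0<p<V_1$ and $0<q<V_2$.

An electron with velocity $c-p=-c+q$ can leave the right wall of well 1 just before $t=0$ and reach the right wall of well 2 just after. It is reflected there, since $q<V_2$. It then crosses the left wall of well 1 with relative speed $2c+q>V_1$. Its velocity relative to well 2 becomes

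$$
2c-\sqrt{(2c+q)^2-V_1^2}.
$$

This exceeds $-q>-V_2$. As $2c\uparrow V_1+V_2$ it tends to $V_1+V_2-2\sqrt{V_2(V_1+V_2)}$, which is less than $V_2$ because $V_1/V_2\le\sqrt{20}<2+2\sqrt2$. The electron is thus trapped in well 2. Its velocity stays below $V_2-c<c$, so it never reaches well 1 again. The same calculation backward in time, with the labels interchanged, shows that it was trapped in well 1.

Each encounter involves one wall, at a relative speed that is neither zero nor marginal for reflection. Replace the walls by narrow smooth monotone ramps. Energy conservation in the frame of each ramp gives the same outgoing velocities, and the delays vanish with the ramp width. The orbit therefore persists until the wells have separated, in both time directions. So does an open set of neighbouring orbits. ∎

In physical units, exchange between solitons of amplitudes $\phi_1$ and $\phi_2$ requires

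$$
\sqrt{2e\phi_1/m_e}+\sqrt{2e\phi_2/m_e}\ \ge\ 2c_s .\tag{10}
$$

### D. The third type of collision: merging, splitting and sharing

We now let $c\to0$, which corresponds to $m_e/m_i\ll e\phi_m/T_e\ll1$.

**Theorem 3.** *(a) If both profiles have $a_j'<0$ for $x>0$, then*

$$
\lim_{c\to0}\sum_{j,k}S_{jk}(c)=2\int\sqrt{2\,[a_1(x)+a_2(x)]}\,dx .
$$

*For proportional profiles, the limit is $\sqrt{S_1^2+S_2^2}$.*

*(b) For two equal Schamel solitons with holes of area $S$,*

$$
\lim_{c\to0}S_{jk}(c)=\frac S{2\sqrt2}\qquad\text{for all }j,k .
$$

*Proof of (a).* Let $H=v^2/2-W$, and let $\Sigma(\tau)$ be the area of $\Omega(\tau)=\{H<0\}$. The claimed limit is $\Sigma(0)$. The identity

$$
\sqrt p+\sqrt q-\sqrt{p+q}=\tfrac14\int_0^p\!\!\int_0^q(s+s')^{-3/2}\,ds'\,ds
$$

expresses $S_1+S_2-\Sigma(\tau)$ as a positively weighted integral of the overlap of the intervals $\{a_1(x-\tau)>s\}$ and $\{a_2(x+\tau)>s'\}$. These intervals are centred at $\pm\tau$. Hence $\Sigma$ is nondecreasing in $|\tau|$ and tends to $S_1+S_2$.

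*Lower bound.* Fix $T$. The critical points of $W$ lie in $|x|\le T$. There is therefore $d>0$ such that, for $|\tau|\le T$, every area in $(\Sigma(\tau)-d,\Sigma(\tau))$ is enclosed by a single regular level curve of $H$.

Divide $[0,T]$ into intervals $[\tau_l,\tau_{l+1}]$ on which $\Sigma$ grows by less than $d/2$. If $\Sigma(\tau_l)-d/2<J<\Sigma(\tau_l)$, the curve of area $J$ stays regular throughout the interval. By (F1), its interior is carried into $\Omega(\tau_{l+1})$, up to area $o(1)$. Let $J\uparrow\Sigma(\tau_l)$, iterate, and repeat backward in time. All of $\Omega(0)$, apart from area $o(1)$, then lies in $\Omega(\pm T)$ at $\tau=\pm T$.

As $c\to0$ and then $T\to\infty$, the set $\Omega(\pm T)$ becomes the disjoint union of the two holes, up to vanishing area. Lemma 1 gives the lower bound.

*Upper bound.* We must exclude the recapture of released electrons. Fix $T$ and $b>0$, and consider orbits with $h_j\le-b$ at $\tau=-T$ and $h_k\le-b$ at $\tau=T$. Their end points lie in a bounded range of $x$. Put $X=C_2\ln(1/c)$.

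An orbit that reaches $|x|>X$ must cross $v=0$ there. The area of such orbits is at most the flux through that line,

$$
\int_{-T/c}^{T/c}\int_{|x|>X}|W_x|\,dx\,dt,
$$

which is $o(1)$ for large $C_2$.

The other orbits stay in $|x|\le X$. Those with $0\le H\le\sqrt c$ at $t=0$ occupy area $O(Xc^{1/4})=o(1)$. Suppose instead that $H>\sqrt c$ at $t=0$. Since $|\dot H|\le Cc$, the speed exceeds $c^{1/4}$ for a time $c^{-1/2}/C$. The electron then travels further than $2X$, a contradiction. Up to area $o(1)$, all the orbits considered therefore lie in $\Omega(0)$ at $t=0$. Let $b\to0$ and use Lemma 1. ∎

For part (b) we need the frozen phase portrait. Choosing $\varepsilon=e\phi_m/T_e$ and rescaling $x$ and $t$ by $\kappa$, we may take $a_1=a_2=a=\mathrm{sech}^4x$. Put

$$
q=\cosh2\tau,\qquad z=\frac1{q+\cosh2x},\qquad y=(q^2-1)z\le q-1 .
$$

The addition formulas give

$$
W=16z^2(q-y)^2-8z^2,\qquad \frac{dW}{dz}=16z\,\big[2(q-y)(q-2y)-1\big].
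$$

The bracket is a convex quadratic in $y$. It is positive at $y=0$ and negative at $y=q$, and it equals $3-2q$ at $x=0$. Define $\tau_0>0$ by $\cosh2\tau_0=3/2$, that is, $\tanh^2\tau_0=1/5$. There is a single well for $|\tau|\le\tau_0$, and a symmetric figure eight with a nondegenerate saddle for $|\tau|>\tau_0$.

Let $\sigma(\tau)$ be the total area of the lobes. Differentiating the area of the right lobe at fixed $x-\tau$ gives

$$
\sigma'(\tau)=4\oint_{x>0}\big[a'(x+\tau)-a'(\tau)\big]\,dt>0\qquad(\tau>\tau_0),
$$

because $a''>0$ on $(\tau_0,\infty)$. Thus $\sigma$ increases from $0$ to $2S$.

For $0<J<\Sigma(0)=\sqrt2\,S$, define $\tau_*(J)$ by $\sigma(\tau_*)=J$. The frozen orbit of area $J$ around the origin is regular for $0\le\tau<\tau_*$. Set

$$
\Psi(J)=\int_0^{\tau_*(J)}\frac{d\tau}{P(J,\tau)}.\tag{11}
$$

Each retained electron crosses the figure eight twice, and successive crossings can be correlated [11], [13]. As in [11], [12], the phase gained between the crossings is what matters. The next lemma shows that it varies with $J$.

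**Lemma 2.** *$\Psi$ is real analytic and nonconstant, and $\Psi(0+)=1/(2\sqrt{10})$.*

*Proof.* *Analyticity.* Let $h=H+W(0,\tau)$, and let $\mathcal J(h,\tau)$ be the area enclosed by the level $h\ge0$. Denote its inverse in $h$ by $h(J,\tau)$. Since $\partial_h\mathcal J=P$ and $h(J,\tau_*)=0$,

$$
\Psi(J)=\frac d{dJ}\int_0^{\tau_*(J)}h(J,\tau)\,d\tau .
$$

Fix $J_0$ and take $\tau_1$ slightly below $\tau_*(J_0)$. The integral over $[0,\tau_1]$ is analytic near $J_0$, because the orbits there are regular.

For small $h\ge0$, the function $\mathcal J$ is continuous in $h$ and holomorphic in $\tau$ on a fixed disc about $\tau_*(J_0)$. Indeed, near $x=0$ its integrand is $\sqrt{2(h+x^2g(x,\tau))}$ with $\mathrm{Re}\,g>0$, and the rest of the orbit has only simple turning points.

Since $\partial_\tau\mathcal J(0,\tau)=\sigma'>0$, the equation $\mathcal J=J$ has a solution $\tau(J,h)$ that is holomorphic in $J$, uniformly for small $h\ge0$. It is jointly analytic for $h>0$. Hence the remaining integral,

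$$
\int_{\tau_1}^{\tau_*}h\,d\tau=\int_0^{h(J,\tau_1)}[\tau(J,h)-\tau_1]\,dh,
$$

is analytic too.

*The limit.* For $0\le\tau\le\tau_0$, small oscillations have frequency $\omega_0$, where

$$
\omega_0^2=-2a''(\tau)=8\,\mathrm{sech}^4\tau\,(1-5\tanh^2\tau).
$$

As $J\to0$ we have $\tau_*\to\tau_0$, and $1/P$ stays bounded. With $s=\tanh\tau$, dominated convergence gives

$$
2\pi\Psi(0+)=\int_0^{\tau_0}\omega_0\,d\tau=\sqrt8\int_0^{1/\sqrt5}\sqrt{1-5s^2}\,ds=\frac\pi{\sqrt{10}}.
$$

*Nonconstancy.* We have $a''''(\tau_0)=-48(4/5)^3<0$. For $\tau\le\tau_0$ near $\tau_0$ and a small turning point $X$, the ratio $v^2/(X^2-x^2)$ on the orbit therefore lies between $\omega_0^2+\gamma_1X^2$ and $\omega_0^2+\gamma_2X^2$, with constants $\gamma_1,\gamma_2>0$. Thus

$$
\omega\ge\sqrt{\omega_0^2+\gamma_1X^2},\qquad J\le\pi X^2\sqrt{\omega_0^2+\gamma_2X^2}.
$$

In particular $\omega\ge\omega_0$. If $\omega_0^3\ge J$, then $X^2\ge J/(C\omega_0)$, as one sees by treating $X\le\omega_0$ and $X\ge\omega_0$ separately. In that range $\omega\ge\omega_0+J/(C\omega_0^2)$.

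On the rest of $[0,\tau_0]$, away from $\tau_0$, we have $\omega=\omega_0+O(J)$. Since $\omega_0^2$ has a simple zero at $\tau_0$, integration yields

$$
\Psi(J)-\Psi(0+)\ge C^{-1}J\ln(1/J)-CJ,
$$

which is positive for small $J$. ∎

*Proof of Theorem 3(b).* By the proof of (a), only orbits in $\Omega(0)$ matter. Label them by $(J,\alpha)$ at $t=0$, with $\alpha=0$ on the half-line $x=0$, $v>0$. The area element is $dJ\,d\alpha/2\pi$. It suffices to treat a short compact interval of $J$.

Write $\dot h=cf_h$ and $\dot\alpha=\omega+cf_\alpha$. The reflection $x\mapsto-x$ shows that $f_h$ is even in $\alpha$ and $f_\alpha$ is odd. The zero-mean first-order averaging corrections $u_h$ and $u_\alpha$ are then odd and even, respectively. The second-order coefficients [14, Sec. 4] are

$$
\omega_1=\langle f_\alpha\rangle,\qquad\langle u_h\,\partial_hf_h+u_\alpha\,\partial_\alpha f_h\rangle ,
$$

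and both vanish by parity. Also $u_h=0$ at $\tau=0$, because $W_\tau(x,0)=0$. The second-order averaged solution is therefore exactly $h(J,\tau)$.

Apply (F1) up to a fixed time between $\tau_0$ and $\tau_*$, and (F3) afterwards. For the past, use the reversal $(t,v)\mapsto(-t,-v)$, which sends $\alpha$ to $\pi-\alpha$. The future and past pseudo-phases are

$$
\xi_+=\frac{\Psi(J)}c+\frac\alpha{2\pi}+o(1),\qquad \xi_-=\frac{\Psi(J)}c+\frac12-\frac\alpha{2\pi}+o(1)\pmod1 .
$$

Consider the mean of $e^{2\pi i(k\xi_++l\xi_-)}$ for integers $(k,l)\ne(0,0)$. If $k\ne l$, integration over $\alpha$ makes it $o(1)$. If $k=l$, it reduces to a multiple of $\int e^{4\pi ik\Psi(J)/c}\,dJ$, up to $o(1)$. By Lemma 2 the zeros of $\Psi'$ are isolated, so this integral tends to zero by the Riemann–Lebesgue lemma.

By Weyl's criterion, $(\xi_+,\xi_-)$ becomes uniformly distributed on the unit square. By (F2) and (F3), each of the four pairs of initial and final lobes receives area $\Sigma(0)/4=S/(2\sqrt2)$. For large $T$ the lobes coincide with the holes up to arbitrarily small area. Lemma 1 completes the proof. ∎

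The outgoing holes again have area $S$. By (8), each contains about 35.4% of its own electrons, 35.4% from its partner, and 29.3% that were free before the collision.

### E. The second type of collision: multiple rotations

For equal solitons, the mirror image $(-x,-v)$ of an electron from one hole is an electron from the other. The two circle each other once for every two zeros of $x(t)$. Fix $T>\tau_*(\sqrt2S)$, and let $N$ be half the number of zeros in $|\tau|\le T$. Almost every orbit of (3) has only simple zeros. By Theorem 1, the count for (1) therefore converges in measure to the count for (3).

**Theorem 4.** *For two equal Schamel solitons, $cN\to2\Psi(J)$ in measure on $\Omega(0)$ as $c\to0$. For deeply trapped electrons ($c\to0$, then $J\to0$),*

$$
N\sim\frac1{\sqrt{10}\,c}=\sqrt{\frac1{10}\,\frac{e\phi_m}{T_e}\,\frac{m_i}{m_e}} .\tag{12}
$$

*Proof.* Fix $\delta>0$. By (F1), the interval $|\tau|\le\tau_*-\delta$ contributes $[2\Psi(J)+O(\delta)+o(1)]/c$ rotations.

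Since $|W_x|\le C|x|$, Sturm comparison bounds the time between consecutive zeros from below, independently of $c$. The two windows $\big||\tau|-\tau_*\big|\le\delta$ therefore contribute $O(\delta/c)$.

Beyond these windows, (F2) confines all orbits outside a set of area $o(1)$ to one lobe, where $x\ne0$. Let $\delta\to0$ and use Lemma 2. ∎

Formula (12) contains neither the soliton width nor $\beta$. The populations can rotate arbitrarily often while the solitons cross only once. Multiple rotations therefore do not require the solitons to bounce, contrary to the argument in [4].

For $e\phi_m/T_e=0.1$, formula (12) gives $1.0$ rotation at $m_i/m_e=100$ and $4.3$ at $1836$. These parameters are not asymptotic, so the numbers are only indicative. They suggest that the mass ratio accounts for the difference between [4] and [5].

### F. After the collision: the spiral

By (9), the energy of a recaptured electron converges exponentially fast. In the limit (3) the electron therefore approaches a closed orbit and does not drift towards the centre of the hole.

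For $a=\mathrm{sech}^4x$, the orbit with turning point $X$ has period

$$
P=4\int_0^1\Big[2\int_s^1y\,\rho(Xy)\,dy\Big]^{-1/2}ds,\qquad \rho(x)=4\,\mathrm{sech}^4x\,\frac{\tanh x}x .
$$

The function $\rho$ decreases strictly for $x>0$, so $P$ increases strictly with $X$. The angle between electrons of different final energies thus grows linearly in time, and a filament joining them winds into a spiral. This is the familiar phase mixing of trapped particles [17]. It needs no dissipation.

## IV. Conclusions

We have analysed head-on collisions of small IA solitons with both species kinetic. There are four findings.

(1) The solitons pass through each other with a relative error $O(\varepsilon^{1/4})$ in the electron density, uniformly for $m_e/m_i\le K\varepsilon$. At fixed $c$, the electron orbits converge to those in the superposed potential.

(2) Exchange of trapped electrons requires the overlap condition (10). Its constant cannot be improved within the class of profiles considered.

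(3) Far above threshold, the total area that stays trapped equals the area of the fully merged hole. Two equal Schamel solitons each keep $1/(2\sqrt2)$ of their electrons, exchange $1/(2\sqrt2)$, and release $1-1/\sqrt2$.

(4) The number of rotations follows from (11), and from (12) for the cores. It grows like the square root of the amplitude times $m_i/m_e$.

Finding (2) concerns the limit $\varepsilon\to0$ at fixed $c$. Findings (3) and (4) take $c\to0$ afterwards. We have not shown that overlap suffices for exchange for every given profile, nor determined how the retained electrons divide between unequal solitons. Large amplitudes and the later evolution over times $\tau\sim\varepsilon^{-1/2}$ are also outside this analysis.

## References

[1] H. Washimi and T. Taniuti, *Phys. Rev. Lett.* **17**, 996 (1966).

[2] H. Schamel, *Plasma Phys.* **14**, 905 (1972); *J. Plasma Phys.* **9**, 377 (1973).

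[3] V. L. Krasovsky, H. Matsumoto and Y. Omura, *Phys. Scr.* **60**, 438 (1999); *J. Geophys. Res.* **108**(A3) (2003).

[4] S. M. Hosseini Jenab and F. Spanier, "Kinetic simulation study of electron holes dynamics during collisions of ion-acoustic solitons," arXiv:1706.03644.

[5] S. M. Hosseini Jenab and G. Brodin, "Head-on collision of nonlinear solitary solutions to Vlasov-Poisson equations," arXiv:1902.07472.

[6] F. Verheest, M. A. Hellberg and W. A. Hereman, *Phys. Rev. E* **86**, 036402 (2012).

[7] Y. Brenier, *Comm. Partial Differential Equations* **25**, 737 (2000).

[8] D. Han-Kwan, "Quasineutral limit of the Vlasov-Poisson system with massless electrons," arXiv:1004.0932; "From Vlasov–Poisson to Korteweg–de Vries and Zakharov–Kuznetsov," *Comm. Math. Phys.* **324**, 961 (2013).

[9] R. J. DiPerna and P.-L. Lions, "Global weak solutions of Vlasov–Maxwell systems," *Comm. Pure Appl. Math.* **42**, 729 (1989).

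[10] P. Flynn and Y. Guo, "The massless electron limit of the Vlasov-Poisson-Landau system," arXiv:2301.00919.

[11] J. R. Cary and R. T. Skodje, "Phase change between separatrix crossings," *Physica D* **36**, 287 (1989).

[12] A. Neishtadt and A. Vasiliev, *Nonlinearity* **18**, 1393 (2005).

[13] A. Neishtadt, "Averaging method for systems with separatrix crossing," arXiv:1705.04347.

[14] A. Neishtadt and A. Okunev, "On the phase change for perturbations of Hamiltonian systems with separatrix crossing," arXiv:2003.05828.

[15] V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006).

[16] B. V. Chirikov, *Phys. Rep.* **52**, 263 (1979).

[17] T. O'Neil, *Phys. Fluids* **8**, 2255 (1965).
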